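\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\widetilde{\mathbb{E}}}
\newcommand{\Sn}{\mathfrak{S}_n}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Symmetry and Complexity Gaps]{Symmetry and Complexity Gaps for Algebraic Refutations of First-Order Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A first-order principle gives, for each $n$, a system of polynomial equations invariant under the symmetric group. Riis classified the growth of the Nullstellensatz and polynomial calculus degrees of such systems in characteristic $p$, with thresholds of order $\log n$ and $\log\log n$. He asked whether the thresholds can be made polynomial, or even linear, in $n$. We prove that they can be made linear, which is optimal. In particular, a degree that tends to infinity is $\Omega(n)$. The proof keeps only partitions with a long first row, as Raymond, Singh and Thomas did for flag algebras, and replaces averaging by a lifting property of Schur algebras. We also locate the gap for sums of squares: the degree is either bounded or $\Omega(\log\log\log n/\log\log\log\log n)$, and this order is attained.
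\end{abstract}

\section{Introduction}

The \emph{complexity gap problem} in proof complexity concerns principles, such as the pigeonhole principle, that are stated once for all sizes $n$ of the underlying set. If the difficulty of proving such a principle is unbounded, how slowly can it grow? For tree-like resolution, Riis \cite{Riis01} showed that the proof size of a first-order principle is either polynomial or exponential. For the Lov\'asz--Schrijver and Sherali--Adams systems, Dantchev and Martin \cite{DM} showed that the rank is either constant or polynomially large. In both theorems the hard case is the one in which the principle fails in an infinite structure.

This criterion breaks down for algebraic proof systems, because they can count. The two basic ones are the \emph{Nullstellensatz} system \cite{BIKPP} and the \emph{polynomial calculus} \cite{CEI}, and their main measure of complexity is degree. Linear lower bounds are known for particular principles \cite{Razborov,BGIP}, but the general theory is much weaker. Ajtai \cite{Ajtai} proved that the solvability of a symmetric linear system modulo $p$ is eventually periodic in $n$. Kraj\'{\i}\v{c}ek \cite{Krajicek} gave an effective version and extended it to the polynomial calculus. Building on this, Riis \cite{Riis08} showed that in characteristic $p$ the degree is at least a threshold $\ell(n)$, except along arithmetic progressions on which it is constant. He obtained $\ell(n)=\Omega(\log n)$ for Nullstellensatz and $\ell(n)=\Omega(\log\log n)$ for the polynomial calculus. He left open whether one can take $\ell(n)=n^{\Omega(1)}$, or even $\ell(n)=\Omega(n)$. We know of no later improvement, and of no gap theorem for sums of squares (sos).

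Our starting point is an idea of Raymond, Singh and Thomas \cite{RST} from the study of Tur\'an problems. They observed that a flag polynomial is fixed by the row group of a hook tableau, so that only partitions of $n$ with a long first row are relevant to it. The symmetry reduction of Gatermann and Parrilo \cite{GP} then produces a semidefinite program whose size does not depend on $n$; see also \cite{RSST}. The axioms of a first-order principle have the same invariance. The obstacle is that symmetry reduction begins by averaging a certificate over $\Sn$, which is impossible in characteristic $p$.

In this paper we carry out the reduction without averaging, and we answer the question of Riis in its strongest form. We then return to the real numbers, where the gap for sums of squares turns out to be far smaller.

\subsection{The results in detail and the plan of the paper}
Section~\ref{sec:uniform} defines \emph{uniform systems} of polynomial equations. They include the translations of first-order sentences. Two constants are attached to such a system, its arity $k$ and its width $w$.

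Section~\ref{sec:schur} contains the representation theory. We consider the commutant of $\Sn$ on the permutation modules whose first row has length at least $n-r$. In characteristic $p$ this algebra depends only on $n$ modulo a power of $p$ exceeding $r$. This periodicity appears in work of Harman \cite{Harman} on modular representation stability, and we include a proof of the form we need.

The main results are in Section~\ref{sec:main}. We first construct \emph{pseudo-bijections} between sets of different sizes and show that they extend to higher degree (Theorem~\ref{thm:extension}). These objects are the designs for the bijective pigeonhole principle studied by Beame and Riis \cite{BR}. For sets of equal size, their extension is related to integral Schur--Weyl duality for partition algebras \cite{BDM}. We use them to transport refutations from one value of $n$ to another (Theorem~\ref{thm:transfer}). Let $D(n)$ denote the Nullstellensatz or polynomial calculus degree in characteristic $p$. The outcome (Corollary~\ref{cor:gap}) is that, for every $n$,
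\[
D(n)>\frac{n-2w}{4k}
\]
unless $D$ is constant along an arithmetic progression through $n$ whose difference is a power of $p$.

For sums of squares we prove in Theorem~\ref{thm:sos} that the degree is either bounded or at least of order
\[
L(n):=\frac{\log\log\log n}{\log\log\log\log n},
\]
and that there is a system, unsolvable for every $n$, whose degree is $\Theta(L(n))$.

Section~\ref{sec:examples} applies the results to examples. In particular it determines, up to a constant factor, the degree of the bijective pigeonhole principle for all numbers of pigeons and holes. Section~\ref{sec:conclusion} lists extensions and open questions. The system of sos degree $\Theta(L(n))$ is constructed in the Appendix.

\section{Uniform Systems from First-Order Principles}\label{sec:uniform}

Let $\FF$ be a field, and fix a finite set of symbols. Each symbol $R$ has an arity $k_R\ge0$ and a group $\Gamma_R\le\mathfrak S_{k_R}$. There is a variable $\mathsf x_{R,\mathbf a}$ for each tuple $\mathbf a$ of $k_R$ distinct positive integers, and tuples in the same $\Gamma_R$-orbit give the same variable. Let $k\ge 1$ be an upper bound on the arities.

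The \emph{support} $\supp\mathsf m$ of a monomial $\mathsf m$ is the set of integers occurring in it, so $|\supp\mathsf m|\le k\deg\mathsf m$. An injection $\pi$ defined on $\supp\mathsf m$ relabels $\mathsf m$ to a monomial $\pi\mathsf m$.

\begin{definition}
A \emph{template} with $l$ parameters and degree $\delta$ is an $\FF$-valued function $\gamma(\mathbf i,\mathsf m)$ that is invariant under simultaneous relabeling. Here $\mathbf i$ is a tuple of $l$ distinct positive integers and $\mathsf m$ is a monomial of degree at most $\delta$. Its \emph{axioms on $[n]$} are the polynomials
\[
\mathsf P_n(\mathbf i)=\sum_{\supp\mathsf m\subseteq[n]}\gamma(\mathbf i,\mathsf m)\,\mathsf m,
\qquad \mathbf i \text{ with entries in }[n].
\]
A \emph{uniform system} $\Sigma$ is a finite set of templates. We write $\Sigma_n$ for the system of equations stating that all its axioms on $[n]$ vanish. Its \emph{width} $w$ is the largest value of $l+k\delta$ among its templates.
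\end{definition}

The polynomial $\mathsf P_n(\mathbf i)$ is fixed by every permutation that fixes the entries of $\mathbf i$. These permutations form the row group of a tableau of shape $(n-l,1^l)$, which is the invariance exploited in \cite{RST}. Note that $\deg\mathsf P_n(\mathbf i)$ does not depend on $n$ once $n\ge w$.

\begin{example}\label{ex:matching}
Take variables $\mathsf x_{ab}=\mathsf x_{ba}$ and the axioms
\[
\mathsf x_{ab}^2-\mathsf x_{ab},\qquad \mathsf x_{ab}\mathsf x_{ac},\qquad \sum_{b\ne a}\mathsf x_{ab}-1\qquad(a,b,c\text{ distinct}).
\]
This system has $k=2$ and $w=7$. Its solutions are the perfect matchings of $K_n$.
\end{example}

A first-order sentence gives a uniform system as follows. Introduce Skolem functions to make the sentence universal. A relation symbol $R$ contributes Boolean variables $R(\mathbf a)$. A function symbol $h$ contributes Boolean variables $h(\mathbf a;b)$, meaning $h(\mathbf a)=b$, together with the axioms
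\begin{equation}\label{eq:function}
\sum_b h(\mathbf a;b)-1,\qquad h(\mathbf a;b)\,h(\mathbf a;b')\quad(b\ne b').
\end{equation}
Each way of falsifying a clause, by giving values to its variables, subterms and atoms, is excluded by a product of boundedly many factors $\mathsf x$ or $1-\mathsf x$. Tuples with repeated entries are handled by using one symbol or template for each equality pattern.

\begin{definition}
A \emph{Nullstellensatz refutation} of degree $d$ is an identity $1=\sum_j\mathsf g_j\mathsf P_j$ in which the $\mathsf P_j$ are axioms and $\deg(\mathsf g_j\mathsf P_j)\le d$. A \emph{polynomial calculus refutation} of degree $d$ is a sequence of polynomials of degree at most $d$ that ends with $1$. Each of its members is an axiom, a linear combination of earlier members, or a variable times an earlier member. We write $D_{\rm NS}(n)$ and $D_{\rm PC}(n)$ for the least $d\ge1$ such that $\Sigma_n$ has a refutation of the respective kind, and set the value to $\infty$ if there is none.
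\end{definition}

\begin{remark}\label{rem:sorts}
Neither $k$ nor $w$ depends on the number of symbols or templates. A set of named elements, or a second sort of any fixed size, can therefore be absorbed into the symbols.
\end{remark}

\section{Permutation modules with a long first row}\label{sec:schur}

\subsection{Quasi-hereditary algebras}
We use two standard facts, for which see \cite[Appendix]{Donkin}. Let $A$ be a split quasi-hereditary $\FF$-algebra whose simple modules $L(\lambda)$ are indexed by a finite poset $\Lambda$. The standard modules $\Delta(\lambda)$ and the costandard modules $\nabla(\lambda)$ are determined by $A$ and the order on its simple modules. A \emph{$\Delta$-filtration} of a module is a filtration with standard quotients, and \emph{$\nabla$-filtrations} are defined in the same way.

\begin{enumerate}
\item[(Q1)] $\Ext^1_A(\Delta(\lambda),\nabla(\mu))=0$ for all $\lambda,\mu$. The space $\Hom_A(\Delta(\lambda),\nabla(\mu))$ is zero if $\lambda\neq\mu$. If $\lambda=\mu$, it is spanned by a map with image $L(\lambda)$.
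\item[(Q2)] Let $e\in A$ be an idempotent such that $\Lambda_e=\{\lambda:eL(\lambda)\ne0\}$ is upward closed. Then $eAe$ is split quasi-hereditary with poset $\Lambda_e$. Its simple, standard and costandard modules are $eL(\lambda)$, $e\Delta(\lambda)$ and $e\nabla(\lambda)$ for $\lambda\in\Lambda_e$. For $\lambda\notin\Lambda_e$ we have $e\Delta(\lambda)=e\nabla(\lambda)=0$.
\end{enumerate}

The following well-known consequence will take the place of averaging.

\begin{lemma}\label{lem:lift}
Let $e$ be as in {\rm(Q2)}. If $X$ has a $\Delta$-filtration and $Y$ has a $\nabla$-filtration, then the restriction map $\Hom_A(X,Y)\to\Hom_{eAe}(eX,eY)$ is surjective.
\end{lemma}

\begin{proof}
Multiplication by $e$ is exact. By (Q1) for $A$ and for $eAe$, both sides are exact in $X$ on modules with $\Delta$-filtrations, and exact in $Y$ on modules with $\nabla$-filtrations. By the snake lemma and induction on the lengths of the filtrations, we may assume that $X=\Delta(\lambda)$ and $Y=\nabla(\mu)$. The target is then zero unless $\lambda=\mu\in\Lambda_e$. In that case it is one-dimensional, and the map with image $L(\lambda)$ restricts to a nonzero map because $eL(\lambda)\ne0$.
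\end{proof}

\subsection{The truncated Schur algebra}
Fix $r\ge1$ and $n\ge2r$. A \emph{coloring} is a map $c:[n]\to\{0,1,\dots,r\}$. Its \emph{support} is the set of points with nonzero color, and its \emph{weight} $\mu=(\mu_0,\dots,\mu_r)$ lists the sizes of its color classes. The colorings form a basis of the tensor space $(\FF^{r+1})^{\otimes n}$. Those of weight $\mu$ span the permutation module $M^\mu$.

The \emph{type} of a pair $(c',c)$ is the array of numbers $|c'^{-1}(i)\cap c^{-1}(j)|$ with $(i,j)\ne(0,0)$. The \emph{Schur algebra} $S$ is the commutant of $\Sn$ on the tensor space. It has a basis indexed by types, given by
\[
\xi_T\,c=\sum_{c'\,:\,(c',c)\text{ has type }T}c'.
\]
One of these basis elements is the projection $\xi_\mu$ onto $M^\mu$. We need one more standard fact, valid over every field \cite{Green,Donkin}.

\begin{enumerate}
\item[(Q3)] $S$ is split quasi-hereditary for the dominance order on partitions of $n$ with at most $r+1$ parts. We have $\xi_\lambda L(\lambda)\neq0$, and $\xi_\mu L(\lambda)=0$ unless $\lambda$ dominates the decreasing rearrangement of $\mu$. The tensor space has both a $\Delta$-filtration and a $\nabla$-filtration.
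\end{enumerate}

For $0\le s\le r$ let $e_s=\sum_{\mu_0\ge n-s}\xi_\mu$, and put
\[
A_n=e_rSe_r,\qquad X_n=e_r(\FF^{r+1})^{\otimes n}.
\]
Thus $e_sX_n$ is spanned by the colorings with support of size at most $s$. By (Q3), $e_sL(\lambda)\ne0$ exactly when $\lambda_1\ge n-s$. These are the partitions lexicographically at least $(n-s,1^s)$, the set that appears in \cite{RST}, and this set is upward closed. By (Q2), $A_n$ is quasi-hereditary, $X_n$ has both filtrations, and each $e_s\in A_n$ satisfies the hypothesis of Lemma~\ref{lem:lift}.

The algebra $A_n$ has as a basis the $\xi_T$ for which both colorings have support of size at most $r$. Since $n\ge2r$, this set of types does not depend on $n$.

\begin{example}
For $r=1$ the algebra $A_n$ has dimension five. The all-ones matrix $J$ on $M^{(n-1,1)}$ satisfies $J^2=nJ$, and the multiplication table depends only on the image of $n$ in $\FF$.
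\end{example}

\begin{proposition}\label{prop:periodic}
Let $\FF$ have characteristic $p$, and let $q>r$ be a power of $p$. If $n,n'\ge2r$ and $n\equiv n'\pmod q$, then $\xi_T\mapsto\xi_T$ is an isomorphism $A_n\to A_{n'}$ of quasi-hereditary algebras.
\end{proposition}

\begin{proof}
Fix a pair $(c'',c)$ of type $T''$, and let $Z$ be the union of the two supports. The coefficient of $\xi_{T''}$ in $\xi_T\xi_{T'}$ counts the colorings $c'$ such that $(c'',c')$ has type $T$ and $(c',c)$ has type $T'$. These conditions depend only on the restriction of $c'$ to $Z$ and on the number of points of each nonzero color outside $Z$. Hence the coefficient is a combination of the numbers $\binom{n-|Z|}{j}$, $j\le r$, with integer coefficients independent of $n$. Since $j<q$, Lucas' theorem shows that these numbers are unchanged modulo $p$ when $n$ is replaced by $n'$. So the map is an isomorphism of algebras.

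The simple modules of $A_n$ are indexed by the partitions $(n-s,\nu)$ with $\nu\vdash s\le r$. The dominance order among them does not depend on $n$. By (Q3), the index of a simple module $L$ is the greatest such partition $\lambda$ with $\xi_\lambda L\ne0$. The isomorphism sends $\xi_{(n-s,\nu)}$ to $\xi_{(n'-s,\nu)}$, so it preserves the order on simple modules.
\end{proof}

\section{Main Results}\label{sec:main}

We first turn Lemma~\ref{lem:lift} into a statement about matchings. We then apply that statement to refutations. The last subsection treats sums of squares and is independent of the first two.

\subsection{Pseudo-bijections}
A \emph{matching} is an injection from a subset of $[n]$ to $[n']$, regarded as a set of pairs $ab$.

\begin{definition}
A \emph{pseudo-bijection of degree $D$} is an $\FF$-valued function $\Phi$ on the matchings of size at most $D$ with the following property. Whenever $|M|<D$,
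\begin{align}
\sum_{b\notin\im M}\Phi(M\cup\{ab\})&=\Phi(M)\qquad\text{for all }a\notin\dom M,\label{eq:row}\\
\sum_{a\notin\dom M}\Phi(M\cup\{ab\})&=\Phi(M)\qquad\text{for all }b\notin\im M.\label{eq:col}
\end{align}
For a matching $\rho$, we put $\Phi_\rho(M)=\Phi(\rho\cup M)$ if $\rho\cup M$ is a matching, and $\Phi_\rho(M)=0$ otherwise.
\end{definition}

When $n=n'$, an example is the probability that a random bijection contains $M$. We do not require $\Phi(\emptyset)=1$.

\begin{lemma}\label{lem:exchange}
Let $\Phi$ be a pseudo-bijection of degree $D$.
\begin{enumerate}
\item[(a)] If $|\rho|\le D$, then $\Phi_\rho$ is a pseudo-bijection of degree $D-|\rho|$.
\item[(b)] Let $U\subseteq[n]$ and $U'\subseteq[n']$ satisfy $|U|+|U'|\le D$. Let $f_1$ be a function on matchings with domain $U$, and let $f_2$ be a function on matchings with image $U'$. If $f_1(\pi_1)=f_2(\pi_2)$ whenever $\pi_1\cup\pi_2$ is a matching, then
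\[
\sum_{\dom\pi_1=U}\Phi(\pi_1)f_1(\pi_1)=\sum_{\im\pi_2=U'}\Phi(\pi_2)f_2(\pi_2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By symmetry it suffices to check \eqref{eq:row} for $\Phi_\rho$. If $\rho\cup M$ is not a matching, all terms vanish. Otherwise, if $a\in\dom\rho$, the only term that can be nonzero has $b=\rho(a)$, and it equals $\Phi_\rho(M)$. If $a\notin\dom\rho$, the identity is \eqref{eq:row} for $\Phi$ and $\rho\cup M$.

(b) Apply \eqref{eq:col} for $\Phi_{\pi_1}$ to the points of $U'$, one at a time. This gives $\Phi(\pi_1)=\sum_{\im\pi_2=U'}\Phi_{\pi_1}(\pi_2)$. Likewise $\Phi(\pi_2)=\sum_{\dom\pi_1=U}\Phi_{\pi_2}(\pi_1)$. Both sides therefore equal the sum of $\Phi(\pi_1\cup\pi_2)f_1(\pi_1)$ over the pairs whose union is a matching.
\end{proof}

\begin{theorem}\label{thm:extension}
Let $\FF$ have characteristic $p$, let $r\ge1$, and let $q>r$ be a power of $p$. Suppose that $n,n'\ge2r$ and $n\equiv n'\pmod q$, and let $0\le s\le r$. Then every pseudo-bijection $\Phi$ of degree $2s$ agrees, on the matchings of size at most $s$, with a pseudo-bijection $\Psi$ of degree $r$. In particular, there is a pseudo-bijection of degree $r$ with $\Psi(\emptyset)=1$.
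\end{theorem}

\begin{proof}
Identify $A_n$ and $A_{n'}$ with one algebra $A$ by Proposition~\ref{prop:periodic}. Define $\varphi:e_sX_n\to e_sX_{n'}$ by
\[
\varphi(c)=\sum_{\dom\pi=\supp c}\Phi(\pi)\,\pi c,
\]
where $\pi c$ gives $\pi(a)$ the color $c(a)$ and gives all other points color $0$.

We claim that $\varphi$ commutes with every $\xi_T\in e_sAe_s$. Let $c$ and $c'$ be colorings of $[n]$ and $[n']$ whose supports $U$ and $U'$ have size at most $s$. The coefficient of $c'$ in $\xi_T\varphi(c)$ is the sum of $\Phi(\pi_1)$ over the $\pi_1$ with domain $U$ for which $(c',\pi_1c)$ has type $T$. Its coefficient in $\varphi(\xi_Tc)$ is the sum of $\Phi(\pi_2)$ over the $\pi_2$ with image $U'$ for which $(\pi_2^{-1}c',c)$ has type $T$. If $\pi_1\cup\pi_2$ is a matching, it relabels $(\pi_2^{-1}c',c)$ to $(c',\pi_1c)$, so these pairs have the same type. The claim follows from Lemma~\ref{lem:exchange}(b).

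The $A$-module $X_n$ has a $\Delta$-filtration, and $X_{n'}$ has a $\nabla$-filtration. By Lemma~\ref{lem:lift}, $\varphi$ extends to some $\psi\in\Hom_A(X_n,X_{n'})$.

For a tuple $\mathbf a$ of $j\le r$ distinct points, let $c_{\mathbf a}$ give $a_i$ the color $i$ and all other points the color $0$. Since $\psi$ commutes with each $\xi_\mu$, we can write
\[
\psi(c_{\mathbf a})=\sum_{\mathbf b}\Psi(\{a_1b_1,\dots,a_jb_j\})\,c_{\mathbf b}.
\]
The coefficient does not depend on the order of the pairs, because $\psi$ commutes with the permutations of the nonzero colors, which lie in $A$. For $j<r$, the maps $c_{(\mathbf a,a)}\mapsto c_{\mathbf a}$ and $c_{\mathbf a}\mapsto\sum_ac_{(\mathbf a,a)}$ are basis elements of $A$. Commuting $\psi$ with the first gives \eqref{eq:row}, and commuting it with the second gives \eqref{eq:col}. Thus $\Psi$ is a pseudo-bijection of degree $r$. It agrees with $\Phi$ up to size $s$ because $\psi$ extends $\varphi$. The last assertion is the case $s=0$.
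\end{proof}

\subsection{From $\Sigma_n$ to $\Sigma_{n'}$}
Let $\Phi$ be a pseudo-bijection of degree $D$. For a monomial $\mathsf m$ supported in $[n]$ with $k\deg\mathsf m\le D$, put
\[
\Phi*\mathsf m=\sum_{\dom\pi=\supp\mathsf m}\Phi(\pi)\,\pi\mathsf m,
\]
and extend linearly. This map sends polynomials on $[n]$ to polynomials on $[n']$. It does not increase the degree, and $\Phi*1=\Phi(\emptyset)$.

\begin{lemma}\label{lem:action}
\begin{enumerate}
\item[(a)] If $\mathsf m$ is a monomial and $k\deg(\mathsf m\mathsf g)\le D$, then
\[
\Phi*(\mathsf m\mathsf g)=\sum_{\dom\rho=\supp\mathsf m}(\rho\mathsf m)\,(\Phi_\rho*\mathsf g).
\]
\item[(b)] If $D\ge w$ and $U$ is the set of entries of $\mathbf i$, then
\[
\Phi*\mathsf P_n(\mathbf i)=\sum_{\dom\rho=U}\Phi(\rho)\,\mathsf P_{n'}(\rho\mathbf i).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $\mathsf g$ is a monomial. A matching with domain $\supp\mathsf m\cup\supp\mathsf g$ is, in exactly one way, the union of a matching with domain $\supp\mathsf m$ and one with domain $\supp\mathsf g$. The identity follows.

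(b) Let $\mathsf m'$ be a monomial on $[n']$ of degree at most $\delta$, with support $U'$. Its coefficient on the right is $\sum_{\dom\rho=U}\Phi(\rho)\gamma(\rho\mathbf i,\mathsf m')$. Its coefficient on the left is $\sum_{\im\pi=U'}\Phi(\pi)\gamma(\mathbf i,\pi^{-1}\mathsf m')$. If $\rho\cup\pi$ is a matching, it relabels $(\mathbf i,\pi^{-1}\mathsf m')$ to $(\rho\mathbf i,\mathsf m')$, so the two values of $\gamma$ agree. Since $|U|+|U'|\le w$, Lemma~\ref{lem:exchange}(b) applies.
\end{proof}

\begin{theorem}\label{thm:transfer}
Let $\Sigma$ be a uniform system over a field of characteristic $p$. Let $d\ge1$, put $r=2kd+w$, and let $q>r$ be a power of $p$. Suppose that $n,n'\ge2r$ and $n\equiv n'\pmod q$. Then $\Sigma_n$ has a Nullstellensatz refutation of degree $d$ if and only if $\Sigma_{n'}$ has one. The same holds for the polynomial calculus.
\end{theorem}

\begin{proof}
By symmetry it suffices to pass from $n$ to $n'$. Theorem~\ref{thm:extension} provides a pseudo-bijection $\Phi^0$ of degree $r$ with $\Phi^0*1=1$.

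A Nullstellensatz refutation writes $1$ as a linear combination of products $\mathsf m\,\mathsf P_n(\mathbf i)$ of degree at most $d$. Apply $\Phi^0$ and expand by Lemma~\ref{lem:action}(a). Each $\Phi^0_\rho$ that occurs has degree at least $r-kd\ge w$. By Lemma~\ref{lem:action}(b), we obtain $1$ as a linear combination of products $(\rho\mathsf m)\,\mathsf P_{n'}(\mathbf i')$ of degree at most $d$.

For the polynomial calculus, let $W$ be the space of polynomials derivable from $\Sigma_{n'}$ in degree $d$. We prove the following by induction along a refutation of $\Sigma_n$: for each member $\mathsf g$ and \emph{every} pseudo-bijection $\Phi$ of degree $r$, we have $\Phi*\mathsf g\in W$. For axioms this is Lemma~\ref{lem:action}(b), and linear combinations are immediate.

Consider a step from $\mathsf g$ to $\mathsf x\mathsf g$, so that $\deg\mathsf g\le d-1$, and put $s=k(d-1)$. We have
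\[
\Phi*(\mathsf x\mathsf g)=\sum_{\dom\rho=\supp\mathsf x}(\rho\mathsf x)\,(\Phi_\rho*\mathsf g).
\]
Each $\Phi_\rho$ has degree at least $r-k\ge2s$. By Theorem~\ref{thm:extension}, it agrees up to size $s$ with a pseudo-bijection $\Psi$ of degree $r$. The monomials of $\mathsf g$ have supports of size at most $s$, so $\Phi_\rho*\mathsf g=\Psi*\mathsf g$. This polynomial lies in $W$ by induction and has degree at most $d-1$. Its product with the variable $\rho\mathsf x$ is therefore in $W$, which completes the induction. Taking $\mathsf g=1$ and $\Phi=\Phi^0$ gives $1\in W$.
\end{proof}

Conditioning lowers the degree of a pseudo-bijection at every multiplication step. Theorem~\ref{thm:extension} restores it, and this is why the length of the refutation plays no role.

We can now answer the question of Riis. Write $r(d)=2kd+w$, and let $q(d)$ be the least power of $p$ exceeding $r(d)$.

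\begin{corollary}\label{cor:gap}
Let $\Sigma$ be a uniform system over a field of characteristic $p$, and let $D$ be $D_{\rm NS}$ or $D_{\rm PC}$. For every $n$, either
\begin{equation}\label{eq:linear}
D(n)>\frac{n-2w}{4k},
\end{equation}
or $D$ takes the constant value $d=D(n)$ on the progression
\[
\{n'\ge2r(d):n'\equiv n\pmod{q(d)}\}.
\]
In particular, if $D(n)\to\infty$, then \eqref{eq:linear} holds for all $n$. If $\limsup D(n)=\infty$, then $\limsup D(n)/n>0$.
\end{corollary}

\begin{proof}
If \eqref{eq:linear} fails and $d=D(n)$, then $n\ge2r(d)$. Theorem~\ref{thm:transfer}, applied to every degree at most $d$, shows that $D(n')=d$ on the progression. This cannot happen when $D(n)\to\infty$.

If $\limsup D(n)=\infty$, then for each $d$ there is $n\ge2r(d)$ with $D(n)>d$. By Theorem~\ref{thm:transfer}, there is such an $n$ below $2r(d)+q(d)\le(p+2)r(d)$. Letting $d\to\infty$ proves the last assertion.
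\end{proof}

\begin{remark}
Let $E$ be the set of values of $D$ at those $n$ where \eqref{eq:linear} fails. Each value in $E$ accounts for finitely many progressions. So there are four cases:
\begin{itemize}
\item $E$ is empty;
\item $E$ is finite and the progressions contain all large $n$;
\item $E$ is finite and nonempty, and they do not;
\item $E$ is infinite.
\end{itemize}
These are the four behaviors in \cite{Riis08}, now with the threshold $\ell(n)=(n-2w)/4k$ for both proof systems.
\end{remark}

\subsection{The gap for sums of squares}
Let $\Sigma$ be a uniform system with rational coefficients that contains $\mathsf x^2-\mathsf x$ for every variable. A \emph{$d$-sos refutation} is an identity of real polynomials
\[
-1=\sum_j\mathsf h_j^2+\sum_j\mathsf g_j\mathsf P_j,\qquad\deg\mathsf h_j\le d,\quad\deg(\mathsf g_j\mathsf P_j)\le2d,
\]
where the $\mathsf P_j$ are axioms. Let $D_{\rm sos}(n)$ be the least $d$ for which $\Sigma_n$ has one.

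Here averaging is available, and it gives a program of size independent of $n$, as in \cite{RST,RSST}. We work with the whole commutant and do not split it into blocks, so that the data are polynomials in $n$. Potechin \cite{Potechin} used a similar dependence on $n$ to prove lower bounds for particular systems.

\begin{proposition}\label{prop:stable}
There is a constant $C=C(\Sigma)$ such that, for every $d\ge2$, the existence of a $d$-sos refutation of $\Sigma_n$ does not depend on $n$ in the range
\[
n\ge N(d):=\exp\exp\exp(Cd\log d).
\]
\end{proposition}

\begin{proof}
Implied constants depend only on $\Sigma$. Let $\mathbf y$ be the vector of monomials of degree at most $d$. After averaging a refutation over $\Sn$, its Gram matrix is invariant, and so is the positive semidefinite square root of that matrix. Hence a refutation exists if and only if
\begin{equation}\label{eq:invariant}
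-1=\|B\mathbf y\|^2+\sum_{\mathsf P}\sum_{\mathsf m,\mathbf i}g_{\mathsf P}(\mathsf m,\mathbf i)\,\mathsf m\,\mathsf P_n(\mathbf i)
\end{equation}
for some invariant square matrix $B$ and invariant real functions $g_{\mathsf P}$. The sum runs over all templates and all products of degree at most $2d$.

There is one unknown for each orbit of pairs $(\mathsf m_0,\mathsf m_1)$ or triples $(\mathsf P,\mathsf m,\mathbf i)$. There is one equation for each orbit of monomials $\mathsf m^*$ of degree at most $2d$. Each of these objects involves $O(d)$ indices. So for $n$ larger than a suitable multiple of $d$, the orbits do not depend on $n$, and there are $d^{O(d)}$ of them.

The coefficient of $\mathsf m^*$ in $\|B\mathbf y\|^2$ is
\[
\sum_{\mathsf m_1\mathsf m_2=\mathsf m^*}\ \sum_{\mathsf m_0}B(\mathsf m_0,\mathsf m_1)B(\mathsf m_0,\mathsf m_2).
\]
Group the monomials $\mathsf m_0$ into orbits under the pointwise stabilizer of $\supp\mathsf m^*$. The summand is constant on each orbit. With $u=|\supp\mathsf m^*|$, each orbit has size $(n-u)(n-u-1)\cdots(n-u-j+1)/a$ for some $j\le kd$ and some divisor $a$ of $j!$. Treat the last sum in \eqref{eq:invariant} in the same way, grouping the tuples $\mathbf i$. After clearing denominators, \eqref{eq:invariant} becomes a fixed system of polynomial equations in $n$ and $v=d^{O(d)}$ real unknowns. It has degree $O(d)$, and its coefficients are integers of bit size $O(d\log d)$.

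We now use effective quantifier elimination \cite[Theorem~14.16]{BPR}. Given integer polynomials of degree at most $\delta\ge2$ and bit size at most $\tau$ in one parameter and $v$ unknowns, it describes the real parameter values admitting a common real zero. The description consists of sign conditions on univariate integer polynomials of bit size at most $\tau\delta^{O(v)}$. By Cauchy's bound, the roots of the nonzero polynomials obtained in our case are smaller than $2^{d^{O(v)}}$, which is at most $N(d)$ for a suitable $C$. Beyond these roots no sign changes.
\end{proof}

\begin{theorem}\label{thm:sos}
\begin{enumerate}
\item[(a)] For every $\Sigma$ as above, either $D_{\rm sos}(n)=O(1)$ for large $n$, or $D_{\rm sos}(n)=\Omega(L(n))$.
\item[(b)] There is such a system, unsolvable for every $n$, with $D_{\rm sos}(n)=\Theta(L(n))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that the first alternative in (a) fails. Then for each $d$ there are arbitrarily large $n$ with $D_{\rm sos}(n)>d$. By Proposition~\ref{prop:stable}, $D_{\rm sos}(n)>d$ for all $n\ge N(d)$. Taking the largest $d$ with $N(d)\le n$ gives (a). Part (b) is proved in the Appendix.
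\end{proof}

\section{The Bijective Pigeonhole Principle and Other Examples}\label{sec:examples}

Throughout this section $\FF$ has characteristic $p$. For $m>n$, the bijective pigeonhole system has Boolean variables $\mathsf x_{ib}$ with $i\in[m]$ and $b\in[n]$. Its axioms say that every row and every column sums to $1$, and that the product of two variables in a common row or column is $0$. Beame and Riis \cite{BR} proved a Nullstellensatz lower bound of order $2^j$ when $m-n=p^j$ and $n$ is large in terms of $p$ and $j$. We obtain the correct order for all $p$, $m$ and $n$, in both proof systems.

\begin{corollary}
Let $q$ be the largest power of $p$ dividing $m-n$. The bijective pigeonhole system satisfies
\[
\min\{q/2,\;n/4\}-2\;\le\;D_{\rm PC}\;\le\;D_{\rm NS}\;\le\;\min\{q,\;n+1\}.
\]
\end{corollary}

\begin{proof}
Absorb the pigeons into the symbols, as in Remark~\ref{rem:sorts}, so that $k=1$ and $w=4$. The system with $n'=m$ holes has a solution. By Theorem~\ref{thm:transfer}, there is no refutation of degree $d$ if $2d+4<q$ and $2d+4\le n/2$. This gives the lower bound.

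The upper bound is the usual counting argument. Modulo the axioms, in degree $j$, the product of $j$ distinct row sums is congruent to $1$. It is also congruent to the sum of the monomials of all matchings of those rows. For $j=n+1$ this is a refutation. For $j=q$, summing over sets of rows, and then over sets of columns, gives $\binom mq\equiv\binom nq$ modulo the axioms. By Lucas' theorem these two numbers differ in $\FF$.
\end{proof}

More generally, Corollary~\ref{cor:gap} turns solutions into lower bounds. Suppose that for every power $q$ of $p$ there are arbitrarily large $n'\equiv n\pmod q$ for which $\Sigma_{n'}$ has a solution. Then \eqref{eq:linear} holds at $n$.

\begin{example}
For the perfect matching system of Example~\ref{ex:matching} and odd $p$, every residue class modulo $q$ contains even numbers. Hence $D_{\rm PC}(n)>(n-14)/8$, which recovers a linear bound of \cite{BGIP}. For odd $n$, expanding $\prod_a\sum_b\mathsf x_{ab}$ gives a refutation of degree $n$. So the linear threshold in Corollary~\ref{cor:gap} is optimal up to a constant factor.
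\end{example}

\begin{example}
Let $\Sigma$ translate the field axioms. If $p\nmid n$, Dirichlet's theorem gives arbitrarily large primes congruent to $n$ modulo $q$. Refuting the existence of a field with $n$ elements therefore needs polynomial calculus degree $\Omega(n)$, with a constant independent of $p$. The same bound holds over $\mathbb Q$ for all $n$, because a rational refutation can be reduced modulo a sufficiently large prime.
\end{example}

\section{Conclusion}\label{sec:conclusion}

In characteristic $p$, the Nullstellensatz and polynomial calculus degrees of a uniform system obey a linear gap theorem. For sums of squares the gap lies at $L(n)$. The first result has several immediate extensions.

\begin{enumerate}
\item \emph{Several sorts.} By Remark~\ref{rem:sorts}, Theorem~\ref{thm:transfer} can be applied to one sort at a time. The size of each sort may be changed independently by a multiple of $q$, provided that it stays at least $2r$.
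\item \emph{Periodic coefficients.} The templates may depend on $n$ modulo a fixed power of $p$. It suffices to take $q$ at least as large as that power.
\item \emph{Symmetric linear systems.} A linear system is inconsistent exactly when it has a Nullstellensatz refutation of degree one. The case $d=1$ thus gives periodicity as in Ajtai's theorem \cite{Ajtai}, with an onset and a period that are linear in $k+w$ for fixed $p$.
\end{enumerate}

We have not determined the gap for the polynomial calculus in characteristic zero, where no pseudo-bijection of positive degree with $\Phi(\emptyset)=1$ exists between sets of different sizes. Our results also concern degree only. It would be interesting to have a comparable theorem for the size of refutations.

\section{Appendix}

We prove Theorem~\ref{thm:sos}(b). The construction uses repeated squaring, a familiar source of very large numbers in semidefinite programs (compare \cite{ODonnell}), along a chain whose elements have short names.

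\subsection*{Duality}
A \emph{pseudo-expectation} of degree $2d$ is a linear functional $\EE$ on polynomials of degree at most $2d$ that has $\EE[1]=1$, is nonnegative on squares, and vanishes on multiples of axioms. It exists if and only if there is no $d$-sos refutation.

One direction is clear. For the other, let $\mathcal K$ be the cone of right-hand sides allowed in a $d$-sos refutation. For monomials $\mathsf m_1,\mathsf m_2$ of degree at most $d$, the Boolean axioms give $1-\mathsf m_i^2\equiv(1-\mathsf m_i)^2$. Hence
\[
2\pm2\mathsf m_1\mathsf m_2=(1-\mathsf m_1^2)+(1-\mathsf m_2^2)+(\mathsf m_1\pm\mathsf m_2)^2\in\mathcal K.
\]
So $1$ is an interior point of $\mathcal K$. If $-1\notin\mathcal K$, a separating functional can be normalized to a pseudo-expectation.

\subsection*{The system $\Sigma^t$}
Let $t\in\{2,3\}$. Take a constant $0$, a unary function $x\mapsto x^+$ with variables $\mathrm{suc}(a;a')$, and a ternary function $f$. Translate the identities
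\begin{equation}\label{eq:arith}
f(u,0,0)=0,\qquad f(u,x,y^+)=f(u,x,y)^+,\qquad f(u,x,u)=f(u,x^+,0)
\end{equation}
as in Section~\ref{sec:uniform}. Add Boolean variables $Z(a,b)$, $\mathrm{top}(a)$ and $\mathrm{bij}(a,b,c,e)$, and write $z_a=\sum_bZ(a,b)$. With $0(;a)$ denoting the variable of the constant, add the axioms
\begin{gather*}
0(;a)\,(z_a-t),\qquad \mathrm{top}(a)\,(1-Z(a,b)),\\
\sum_e\mathrm{bij}(a,b,c,e)-(1-\mathrm{top}(a))Z(a,b)Z(a,c),\\
\mathrm{suc}(a;a')\Big(\sum_{b,c}\mathrm{bij}(a,b,c,e)-(1-\mathrm{top}(a))Z(a',e)\Big).
\end{gather*}
These express first-order statements about the sets $Z_a=\{b:Z(a,b)=1\}$. The set $Z_0$ has $t$ elements. For each $a$, either $Z_a$ is the whole domain, or $Z_a\times Z_a$ is in bijection with $Z_{a^+}$. Summing the axioms gives $\mathrm{top}(a)(z_a-n)\equiv0$ and $\mathrm{suc}(a;a')(1-\mathrm{top}(a))(z_{a'}-z_a^2)\equiv0$. Therefore, in bounded degree,
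\begin{equation}\label{eq:square}
\mathrm{suc}(a;a')\,(z_a-n)\,(z_{a'}-z_a^2)\equiv0.
\end{equation}

Put $c_i=t^{2^i}$. If $n=c_j$ for some $j$, then $\Sigma^t_n$ has a solution. On the domain $\{0,\dots,n-1\}$ take $x^+=\min\{x+1,n-1\}$ and $f(u,x,y)=\min\{ux+y,n-1\}$. Choose sets $Z_a$ of size $\min\{c_a,n\}$, set $\mathrm{top}(a)=1$ exactly for $a\ge j$, and choose the required bijections for $a<j$.

\begin{lemma}\label{lem:upper}
If $n$ is not one of the $c_i$, then $\Sigma^t_n$ has a $d$-sos refutation with $d=O(L(n))$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Let $K$ be least with $c_K>n$, and let $\kappa\ge2$ be least with $\kappa^\kappa>K$. Then $K=O(\log\log n)$ and $\kappa=O(L(n))$.

For $j\le\kappa$, let $\bar j$ be the term obtained from $0$ by $j$ successors. For $i\le K$ with base-$\kappa$ digits $i_1,\dots,i_\kappa$, most significant first, define the terms
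\[
u_0=0,\qquad u_h=f(\bar\kappa,u_{h-1},\overline{i_h}),\qquad\tau_i=u_\kappa.
\]
The first identity in \eqref{eq:arith} gives $\tau_0=0$. We claim that the other two give $\tau_i^+=\tau_{i+1}$. Let $u'_h$ be the corresponding terms for $i+1$. At the last position $h$ with $i_h\ne\kappa-1$, the second identity gives $u_h^+=u'_h$. At each later position,
\[
u_h^+=f(\bar\kappa,u_{h-1},\bar\kappa)=f(\bar\kappa,u_{h-1}^+,0)=f(\bar\kappa,u'_{h-1},0)=u'_h.
\]
Each of these derivations involves only $O(\kappa)$ distinct terms and subterms.

Let $\mathcal T$ be a set of closed terms that is closed under subterms. For $\alpha:\mathcal T\to[n]$, let $\mathsf m_\alpha$ be the product, over the terms $\tau=h(\sigma_1,\sigma_2,\dots)$ in $\mathcal T$, of the variables $h(\alpha(\sigma_1),\alpha(\sigma_2),\dots;\alpha(\tau))$. The following hold modulo the axioms in degree $O(|\mathcal T|)$.
\begin{itemize}
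\item We have $\mathsf m_\alpha^2\equiv\mathsf m_\alpha$.
\item By \eqref{eq:function}, summing $\mathsf m_\alpha$ over the extensions of an assignment $\beta$, defined on a smaller such set, gives $\mathsf m_\beta$. In particular $\sum_\alpha\mathsf m_\alpha\equiv1$.
\item We have $\mathsf m_\alpha\equiv0$ if $\alpha$ gives a function two values at one argument, or violates an instance of \eqref{eq:arith} whose terms lie in $\mathcal T$.
\end{itemize}
So if $\mathcal T$ contains the terms of one of the derivations above, then $\mathsf m_\alpha\equiv0$ unless $\alpha$ satisfies its conclusion.

Suppose that $\EE$ is a pseudo-expectation of degree $2d$, where $d$ is a sufficiently large constant times $\kappa$. Put
\[
V_i=\sum_\alpha\EE\big[\mathsf m_\alpha\,(z_{\alpha(\tau_i)}-c_i)^2\big].
\]
This does not depend on the choice of $\mathcal T\ni\tau_i$ of size $O(\kappa)$, and all its summands are nonnegative. We have $V_0=0$, by the derivation of $\tau_0=0$ and the axiom $0(;a)(z_a-t)$.

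Assume that $V_i=0$ with $i<K$, and let $\mathcal T$ contain the derivation of $\tau_i^+=\tau_{i+1}$. Fix $\alpha$, and put $a=\alpha(\tau_i)$ and $a'=\alpha(\tau_i^+)$. By the Cauchy--Schwarz inequality, $\EE[\mathsf m_\alpha(z_a-c_i)\mathsf g]=0$ for every $\mathsf g$ of degree at most $d$. Since $\mathrm{suc}(a;a')$ divides $\mathsf m_\alpha$, the congruence \eqref{eq:square} gives
\[
0=\EE\big[\mathsf m_\alpha(z_a-n)(z_{a'}-z_a^2)(z_{a'}-c_{i+1})\big]
=(c_i-n)\,\EE\big[\mathsf m_\alpha(z_{a'}-c_{i+1})^2\big].
\]
Now $c_i\ne n$, and only assignments with $a'=\alpha(\tau_{i+1})$ contribute. Hence $V_{i+1}=0$.

By induction $V_K=0$, and the Cauchy--Schwarz inequality gives
\[
c_K=\sum_\alpha\EE[\mathsf m_\alpha z_{\alpha(\tau_K)}].
\]
Each $\mathsf m_\alpha(1-Z(a,b))$ is congruent to a square, so the right-hand side is at most $n$. This contradicts $c_K>n$. By duality, a $d$-sos refutation exists.
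\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sos}(b)]
Let $\Sigma$ be the union of $\Sigma^2$ and $\Sigma^3$ on disjoint sets of symbols. No $n$ is both of the form $2^{2^i}$ and of the form $3^{2^j}$. By Lemma~\ref{lem:upper}, $\Sigma_n$ is always unsolvable and $D_{\rm sos}(n)=O(L(n))$.

Each $\Sigma^t_n$ has a solution for infinitely many $n$. By Proposition~\ref{prop:stable} and duality, for each $d$ and all large $n$ both systems have pseudo-expectations $\EE_2$ and $\EE_3$ of degree $2d$. For monomials $\mathsf m_2$ and $\mathsf m_3$ in the two sets of variables, define $\EE[\mathsf m_2\mathsf m_3]=\EE_2[\mathsf m_2]\,\EE_3[\mathsf m_3]$. This functional vanishes on multiples of the axioms. Its moment matrix is a principal submatrix of the tensor product of two positive semidefinite matrices. So it is a pseudo-expectation for $\Sigma_n$, and $D_{\rm sos}(n)\to\infty$. Part (a) now gives $D_{\rm sos}(n)=\Omega(L(n))$.
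\end{proof}

\begin{thebibliography}{RSST18}

\bibitem[Ajt94]{Ajtai} M.~Ajtai. Symmetric systems of linear equations modulo $p$. Electronic Colloquium on Computational Complexity, Report TR94-015, 1994.

\bibitem[BPR06]{BPR} S.~Basu, R.~Pollack, and M.-F.~Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, second edition, 2006.

\bibitem[BIK$^+$96]{BIKPP} P.~Beame, R.~Impagliazzo, J.~Kraj\'{\i}\v{c}ek, T.~Pitassi, and P.~Pudl\'ak. Lower bounds on Hilbert's Nullstellensatz and propositional proofs. \emph{Proc. London Math. Soc.}, 73, 1996.

\bibitem[BR98]{BR} P.~Beame and S.~Riis. More on the relative strength of counting principles. In \emph{Proof Complexity and Feasible Arithmetics}, DIMACS Series 39. Amer. Math. Soc., 1998.

\bibitem[BDM22]{BDM} C.~Bowman, S.~Doty, and S.~Martin. Integral Schur--Weyl duality for partition algebras. \emph{Algebr. Comb.}, 5, 2022.

\bibitem[BGIP01]{BGIP} S.~Buss, D.~Grigoriev, R.~Impagliazzo, and T.~Pitassi. Linear gaps between degrees for the polynomial calculus modulo distinct primes. \emph{J. Comput. System Sci.}, 62, 2001.

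\bibitem[CEI96]{CEI} M.~Clegg, J.~Edmonds, and R.~Impagliazzo. Using the Groebner basis algorithm to find proofs of unsatisfiability. In \emph{Proc. STOC}, 1996.

\bibitem[DM13]{DM} S.~Dantchev and B.~Martin. Rank complexity gap for Lov\'asz--Schrijver and Sherali--Adams proof systems. \emph{Comput. Complexity}, 22, 2013.

\bibitem[Don98]{Donkin} S.~Donkin. \emph{The $q$-Schur Algebra}. London Math. Soc. Lecture Note Series 253. Cambridge University Press, 1998.

\bibitem[GP04]{GP} K.~Gatermann and P.~A. Parrilo. Symmetry groups, semidefinite programs, and sums of squares. \emph{J. Pure Appl. Algebra}, 192, 2004.

\bibitem[Gre80]{Green} J.~A. Green. \emph{Polynomial Representations of $GL_n$}. Lecture Notes in Mathematics 830. Springer, 1980.

\bibitem[Har15]{Harman} N.~Harman. Stability and periodicity in the modular representation theory of symmetric groups. Preprint, 2015.

\bibitem[Kra01]{Krajicek} J.~Kraj\'{\i}\v{c}ek. On the degree of ideal membership proofs from uniform families of polynomials over a finite field. \emph{Illinois J. Math.}, 45, 2001.

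\bibitem[O'D17]{ODonnell} R.~O'Donnell. SOS is not obviously automatizable, even approximately. In \emph{Proc. ITCS}, 2017.

\bibitem[Pot19]{Potechin} A.~Potechin. Sum of squares lower bounds from symmetry and a good story. In \emph{Proc. ITCS}, 2019. arXiv:1711.11469.

\bibitem[RSST18]{RSST} A.~Raymond, J.~Saunderson, M.~Singh, and R.~R. Thomas. Symmetric sums of squares over $k$-subset hypercubes. \emph{Math. Program.}, 167, 2018.

\bibitem[RST15]{RST} A.~Raymond, M.~Singh, and R.~R. Thomas. Symmetry in Tur\'an sums of squares polynomials from flag algebras. arXiv:1507.03059, 2015.

\bibitem[Raz98]{Razborov} A.~A. Razborov. Lower bounds for the polynomial calculus. \emph{Comput. Complexity}, 7, 1998.

\bibitem[Rii01]{Riis01} S.~Riis. A complexity gap for tree resolution. \emph{Comput. Complexity}, 10, 2001.

\bibitem[Rii08]{Riis08} S.~Riis. On the asymptotic Nullstellensatz and polynomial calculus proof complexity. In \emph{Proc. LICS}, 2008.

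\end{thebibliography}

\end{document}
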